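# Cartan-free $\mathfrak{sp}(2n)$-modules of rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nilsson classified the $\mathfrak{sp}(2n)$-modules that are free of rank one over $U(\mathfrak h)$. We determine those of rank two, simple or not, for every $n\ge2$. Up to automorphisms, an indecomposable one comes from a $2\times2$ polynomial matrix in one variable, or belongs to an explicit one-parameter family, or is one of a list of explicit exceptions for $\mathfrak{sp}(4)$. This also determines all simple $U(\mathfrak h)$-finite modules whose rank is twice the minimum for their central character. Finally, we prove that an indecomposable module of scalar type and rank $r$ comes from at most $r-1$ variables, and that this bound is sharp.

## 1. Introduction

Throughout, $\mathfrak g=\mathfrak{sp}(2n,\mathbb C)$ with $n\ge 2$, and $\mathfrak h$ is a Cartan subalgebra. A module is called *free* if it is free of finite rank over $U(\mathfrak h)$.

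### Previous results

Nilsson [N] proved that every free module of rank one is a twist of a single module $M_0$ by an automorphism. He obtained modules of higher rank by translation.

Mendonça [Me] proved that simple infinite-dimensional modules that are finitely generated over $U(\mathfrak h)$ are torsion-free. He also classified those whose weighting is an irreducible almost-coherent family: they are the translates of Nilsson's modules. These have the smallest possible rank for their central character. To my knowledge this is the strongest previous classification in type $C$. For $n\geq3$ it includes no module of rank two.

Rank two has been studied for $\mathfrak{sl}_2$. Grantcharov, Nguyen and Zhao described free $\mathfrak{sl}_2$-modules by polynomial matrices [GNZ2] and classified the simple ones of rank two and scalar type [GNZ1].

### Notation

Let $D$ be the Weyl algebra on $x_1,\dots,x_n,\partial_1,\dots,\partial_n$, and let $A$ be its even part. Put
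$$s_i=x_i\partial_i,\quad R=\mathbb C[s_1,\dots,s_n],\quad K=\operatorname{Frac}R,\quad Q=\{\gamma\in\mathbb Z^n:\textstyle\sum\gamma_i\text{ even}\}.$$
Identify $\mathfrak g$ with the span of the $x_ix_j$, $\partial_i\partial_j$ and $x_i\partial_j+\frac12\delta_{ij}$. Then $U(\mathfrak g)$ maps onto $A$, $U(\mathfrak h)=R$, and $Q$ is the root lattice. The standard basis of $\mathbb Z^n$ is $\varepsilon_1,\dots,\varepsilon_n$.

We have $x^\gamma f=\sigma_\gamma(f)x^\gamma$, where $\sigma_\gamma f(s)=f(s-\gamma)$. Localizing at $R\setminus\{0\}$ turns $D$ and $A$ into $\bigoplus_{\gamma\in\mathbb Z^n}Kx^\gamma$ and $\bigoplus_{\gamma\in Q}Kx^\gamma$, with $\partial_i=x_i^{-1}s_i$.

A *twist* means a twist by an element of the group generated by

- permutations of the indices,
- scalings $(x_i,\partial_i)\mapsto(c_ix_i,c_i^{-1}\partial_i)$,
- Fourier transforms $\Phi_i:(x_i,\partial_i)\mapsto(\partial_i,-x_i)$.

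All of these restrict to automorphisms of $\mathfrak g$ preserving $\mathfrak h$. Up to a twist, $M_0$ is $R$ with $x^\gamma$ acting as $\sigma_\gamma$.

**Inflation.** Let $\ell:Q\to\mathbb Z^k$ be a surjective homomorphism, extended linearly, and put $t=(t_1,\dots,t_k)=\ell(s)$. Let $N$ be a free $\mathbb C[t]$-module of finite rank. Suppose $\mathbb Z^k$ acts on $\mathbb C(t)\otimes N$ by operators $\tau^m$ with $\tau^mf(t)=f(t-m)\tau^m$. Then
$$x^\gamma(f\otimes v)=\sigma_\gamma(f)\otimes\tau^{\ell(\gamma)}v$$
makes $K\otimes_{\mathbb C[t]}N$ an $A$-module. If $R\otimes_{\mathbb C[t]}N$ is a submodule, we denote it by $\ell^*N$. This holds whenever all $\tau^m$ preserve $N$.

For $k=1$, $N=\mathbb C[t]^2$ and $\tau v(t)=B(t)v(t-1)$ with $B\in\operatorname{Mat}_2(\mathbb C[t])$, write $M(\ell,B)=\ell^*N$. Call $B$ and $P(t)^{-1}B(t)P(t-1)$ *similar*, for $P\in GL_2(\mathbb C[t])$.

**Central characters.** Let $X$ be the set of $a\in(\frac12+\mathbb Z)^n$ with $a_1>\dots>a_n>0$. Let $\chi_a$ be the central character of highest weight $a-\rho$. The $A$-modules have central character $\chi_{a^0}$, where $a^0=(n-\frac12,\dots,\frac12)$. Let $T_a$ be the translation functor from $\chi_{a^0}$ to $\chi_a$, and put
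$$d(a)=\prod_{i<j}\frac{a_i^2-a_j^2}{(a_i^0)^2-(a_j^0)^2}.$$

### New results

A decomposable free module of rank two is a sum of two of Nilsson's modules. The following theorem describes all the others.

**Theorem A.** *Every indecomposable free $\mathfrak g$-module of rank two is isomorphic to a twist of one of the following.*

- **(I)** *$M(\ell,B)$, with $\ell:Q\to\mathbb Z$ surjective and $\det B\in\mathbb C^*$.*
- **(II)** *$M(\ell,B)$, with $\ell(\gamma)=\gamma_1$ and $\det B\in\mathbb C^*t$.*
- **(III)** *$H_b=D/D(x_1+x_2-1,\ \partial_2-\partial_1-b,\ x_3-1,\dots,x_n-1)$, with $b\ne0$.*
- **(IV)** *For $n=2$ only: the even or the odd part of $\mathbb C[x_1,x_2]\exp(\frac12x_1^2+bx_1x_2+\frac12x_2^2)$, with $b\neq\pm1$.*
- **(V)** *For $n=2$ only: $T_{(5/2,\,3/2)}M_0$.*

*Conversely, all these modules are free of rank two, and the following hold.*

1. *No module occurs in two families, even after twisting.*
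2. *The modules* (III)–(V) *are simple. The module $M(\ell,B)$ is simple if and only if $B$ is not similar to a triangular matrix.*
3. *$M(\ell,B)\cong M(\ell,B')$ if and only if $B$ and $B'$ are similar.*
4. *The indecomposable modules that are not simple are the twists of the modules* (II) *with $B=\begin{pmatrix}c&1\\0&c't\end{pmatrix}$ or $B=\begin{pmatrix}ct&1\\0&c'\end{pmatrix}$, where $c,c'\in\mathbb C^*$.*

Only (V) is covered by the classifications in [N] and [Me]. Isomorphisms among twists of (III) and (IV) are determined in Lemma 3.3.

By [GNZ1], with $t$ replaced by $-t$, the matrices giving simple modules in (I) are, up to similarity, exactly the products
$$\operatorname{diag}(c,c')\prod_{i=1}^m\begin{pmatrix}v_i(t)&1\\-1&0\end{pmatrix},\qquad c,c'\in\mathbb C^*,\quad m\ge1,\quad\deg v_i\ge1.$$
That paper also decides when two such products are similar. For the similarity classes in (II) we do not give a normal form.

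**Theorem B.** *Let $M$ be a simple infinite-dimensional $\mathfrak g$-module, finitely generated over $U(\mathfrak h)$. Then $M$ has central character $\chi_a$ for some $a\in X$, and its rank is a positive multiple of $d(a)$. The rank is $2d(a)$ if and only if $M$ is a twist of $T_aM'$ for a simple module $M'$ in* (I)–(IV).

Mendonça's theorem is the corresponding statement for rank $d(a)$.

For a free $A$-module $M$, let $I(M)$ be the set of $i$ such that neither $x_i^2$ nor $\partial_i^2$ acts bijectively. In analogy with [GNZ1], we say that $M$ has *scalar type* if $I(M)=\varnothing$. This is automatic in rank one.

**Theorem C.** *An indecomposable free $A$-module of scalar type and rank $r$ is a twist of some $\ell^*N$, where $\ell:Q\to\mathbb Z^k$, $k\le r-1$, and all $\tau^m$ preserve $N$. For each $r\le n+1$ there is a simple such module that requires $k=r-1$.*

The case $r=1$ recovers Nilsson's theorem.

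**Method.** We let $Q$ act on the Bruhat–Tits tree of the degree valuation of $K$. This action gives degree bounds, and the bounds produce locally finite operators. The reduction to $A$ uses the weighting functor of Mathieu and Nilsson, as was done for Whittaker modules in [LZZL]. We also use the ideas behind Kashiwara's lemma, the Ore–Sato theorem and Bernstein's multiplicity.

## 2. Reduction to the even Weyl algebra

**Lemma 2.1.** *An $A$-module $M$ that is finitely generated over $R$ is free.*

*Proof.* Let $Z\subsetneq\mathbb C^n$ be the closed set where $M$ is not locally free. We have $\partial_i^2x_i^2=(s_i+1)(s_i+2)$ and $x_i^2\partial_i^2=s_i(s_i-1)$. So if $\lambda_i\notin\{-1,-2\}$, then $x_i^2$ is a semilinear bijection between the localizations of $M$ at $\lambda$ and at $\lambda+2\varepsilon_i$.

If $\lambda\in Z$, it follows that $Z$ contains $\prod_i(\lambda_i\pm2\mathbb Z_{\ge0})$, with the minus sign exactly when $\lambda_i$ is a negative integer. This set is Zariski dense. Hence $Z=\varnothing$, and $M$ is free by the Quillen–Suslin theorem. ∎

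Thus submodules and quotients of a free $A$-module $M$ are free. In particular, $M$ is simple if and only if $K\otimes_RM$ has no nonzero proper subspace stable under all $x^\gamma$, $\gamma\in Q$.

Call a weight module *cuspidal* if it is supported on one coset of $Q$, has finite-dimensional weight spaces, and all root vectors act bijectively. Its *degree* is the common dimension of its weight spaces. We use three known facts.

- **(F1)** [Ma, §§9, 12] A simple cuspidal module has central character $\chi_a$ with $a\in X$, and has degree $d(a)$. For $a=a^0$ it is an $A$-module of the form $\bigoplus_{\gamma\in Q}\mathbb Cx^{\nu+\gamma}$.
- **(F2)** [BKLM] Cuspidal $\mathfrak g$-modules are semisimple.
- **(F3)** [BG, §4], [N, §3.6] The functor $T_a$ is an equivalence between the categories of modules with generalized central characters $\chi_{a^0}$ and $\chi_a$. Its inverse is a translation functor. On free modules, $T_a$ commutes with the weighting functor $M\mapsto\bigoplus_\mu M/\mathfrak m_\mu M$, where $\mathfrak m_\mu$ runs over the maximal ideals of $R$.

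**Proposition 2.2.** *A $\mathfrak g$-module $M$ that is finitely generated and torsion-free over $R$ is a finite direct sum of modules $T_aM'$, with $a\in X$ and $M'$ a free $A$-module. Each $T_aM'$ is free of rank $d(a)\operatorname{rk}M'$.*

*Proof.* Root vectors act semilinearly on $V=K\otimes M$, and they act injectively. Indeed, suppose $(e,h,f)$ is a root $\mathfrak{sl}_2$-triple and $ev=0$ with $v\neq0$. Then
$$e^kf^kv=k!\,h(h-1)\cdots(h-k+1)v\ne0,\qquad e^{k+1}f^kv=0.$$
So the subspaces $\ker e^k$ increase strictly, which is impossible.

Choose a basis of $V$ in $M$. For $\lambda$ outside a countable union of hypersurfaces, it gives a basis of $M/\mathfrak m_\mu M$ for every $\mu\in\lambda+Q$, and the matrices of the root vectors are defined and invertible at all these points. Thus
$$W_\lambda(M)=\bigoplus_{\mu\in\lambda+Q}M/\mathfrak m_\mu M$$
is cuspidal of degree $\operatorname{rk}M$. It has the same annihilator as $M$, because annihilators are $Q$-graded and $\lambda+Q$ is Zariski dense.

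By (F1) and (F2), $M$ is therefore a finite direct sum of modules with central characters $\chi_a$, $a\in X$. The summand for $a^0$ is an $A$-module, and is free by Lemma 2.1.

If $L$ is a finite-dimensional $\mathfrak g$-module, then $M\otimes L$ is, over $R$, a direct sum of shifts of $M$. So translation preserves finite generation and torsion-freeness, and by Quillen–Suslin it preserves freeness. The decomposition now follows from (F3).

Finally, for very general $\lambda$, the module $W_\lambda(M')$ is a sum of $\operatorname{rk}M'$ simple modules. By (F3) the same holds for $W_\lambda(T_aM')$, and each summand has degree $d(a)$. ∎

**Lemma 2.3.** *We have $d(a)\geq3$, except that $d(a^0)=1$ and, for $n=2$, $d(\frac52,\frac32)=2$.*

*Proof.* For $n=2$, $2d(a)=(a_1-a_2)(a_1+a_2)$ is a product of positive integers of opposite parity, and the claim follows.

Let $n\ge3$ and write $a=a^0+\mu$, with $\mu$ a nonzero partition. The product of the ratios $(a_i-a_j)/(a^0_i-a^0_j)$ is the dimension of the simple $\mathfrak{gl}_n$-module of highest weight $\mu$. It is at least $n$ unless $\mu$ is constant. Each ratio $(a_i+a_j)/(a_i^0+a_j^0)$ is at least $1$. If $\mu$ is constant, the last three indices contribute at least $\frac{4\cdot5\cdot6}{2\cdot3\cdot4}=5$. ∎

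Twists commute with $T_a$, since all automorphisms of $\mathfrak g$ are inner. So an indecomposable free module of rank two is either an $A$-module or a twist of (V). The module (V) is simple, free of rank two, and distinguished by its central character.

Theorem B follows from Theorem A, Proposition 2.2, (F3) and Mendonça's torsion-freeness theorem. From now on all modules are $A$-modules.

## 3. Basic constructions

Let $M$ be free of rank $r$, and put $V=K\otimes M$. In a basis of $M$, write the action of $x^\gamma$ on $V$ as $C_\gamma\sigma_\gamma$, with $C_\gamma\in GL_r(K)$. Put
$$(z)_m=z(z-1)\cdots(z-m+1),\qquad (z)_{-m}=\frac1{(z+1)\cdots(z+m)}\qquad(m\ge0).$$

**Lemma 3.1.** *There are integers $0\le k_i\le r$ such that $\det C_\gamma\in\mathbb C^*\prod_i(s_i)_{\gamma_i}^{k_i}$ for all $\gamma\in Q$. They are additive in short exact sequences. The operator $x_i^2$ is bijective if and only if $k_i=0$, and $\partial_i^2$ is bijective if and only if $k_i=r$. Twisting by $\Phi_i$ replaces $k_i$ by $r-k_i$ and fixes the other $k_j$.*

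*Proof.* Let $X_\gamma=\prod_{\gamma_i>0}x_i^{\gamma_i}\prod_{\gamma_i<0}\partial_i^{-\gamma_i}\in A$. The determinant of $X_\gamma$ on $M$ divides $(X_\gamma X_{-\gamma})^r$. The latter is a product of factors $s_i-m$ with $\gamma_i\ne0$ and $m\in\mathbb Z$.

Hence $\det C_\gamma$ is a constant times $\prod_i\Delta_i(\gamma)$, where $\Delta_i(\gamma)$ is a quotient of monic polynomials in $s_i$, equal to $1$ when $\gamma_i=0$. Each $\Delta_i$ satisfies $\Delta_i(\gamma+\delta)=\Delta_i(\gamma)\,\sigma_\gamma\Delta_i(\delta)$, so $\Delta_i(\gamma)$ depends only on $\gamma_i$.

When $\gamma_i=1$, it is a polynomial dividing $s_i^r$, say $s_i^{k_i}$. This gives the formula, and additivity is clear. The remaining claims hold because the determinants of $x_i^2$ and $\partial_i^2$ have degrees $2k_i$ and $2(r-k_i)$. ∎

In particular $I(M)=\{i:0<k_i<r\}$.

If $r=1$, Fourier twists make all $k_i$ zero. Each $x^\gamma$ is then a constant multiple of $\sigma_\gamma$, and a scaling gives $M_0$. So **in a module of rank one, $x_1^2$ or $\partial_1^2$ has an eigenvector.**

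**Lemma 3.2 (descent).** *Let $M$ be free and indecomposable, and let $\ell:Q\to\mathbb Z^k$ be surjective with kernel $Q_0$. Suppose that the elements of $Q_0$ are supported on $\{j:k_j=0\}$, and that the $x^\gamma$, $\gamma\in Q_0$, act locally finitely on $M$. Then after a scaling $M\cong\ell^*N$, where $N=M^{Q_0}$.*

*Proof.* The $x^\gamma$, $\gamma\in Q_0$, commute and are ad-locally nilpotent on $A[x_j^{-2}:k_j=0]$. So their joint generalized eigenspaces are submodules, and there is only one. Extend its character to $\mathbb Z^n$ and scale, so that these operators become locally unipotent.

Choose a basis $\gamma^1,\dots,\gamma^{n-k}$ of $Q_0$ and linear forms $f_i(s)$ with $f_i(\gamma^j)=\delta_{ij}$. The operators $\eta_i=-\log x^{\gamma^i}$ commute, are locally nilpotent, and satisfy $[\eta_i,f_j]=\delta_{ij}$. The usual Taylor expansion argument (Kashiwara's lemma) gives $M=\mathbb C[f]\otimes_{\mathbb C}N$.

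Since $R=\mathbb C[f,t]$, we get $M=R\otimes_{\mathbb C[t]}N$, and $N\cong M/(f)M$ is free over $\mathbb C[t]$. Finally, $\mathbb C(t)\otimes N=V^{Q_0}$ carries an action of $Q/Q_0=\mathbb Z^k$. ∎

Let $l_1,\dots,l_n$ be commuting, linearly independent elements of $\operatorname{span}(x_i,\partial_i)$, and let $L$ be their span. For $p\in L^*$ put
$$\mathcal E(L,p)=D\Big/\sum_iD\,(l_i-p(l_i)).$$
This is a polynomial ring on a complementary Lagrangian subspace. Elements of $L$ act locally finitely, and linear elements outside $L$ raise the degree by exactly one.

The twists of (III) have this form with $p\ne0$. So do the modules of rank one, with $l_i\in\{x_i,\partial_i\}$ and all $p(l_i)\ne0$. The twists of (IV) are even or odd parts of modules $\mathcal E(L,0)$.

**Lemma 3.3.**

(a) *Let $p\ne0$, and let $\mathfrak m\subset\mathbb C[l]^{\rm ev}$ be the ideal of even polynomials vanishing at $p$. Then $D/D\mathfrak m\cong\mathcal E(L,p)\oplus\mathcal E(L,-p)$, and $A/A\mathfrak m\cong\mathcal E(L,p)$ as $A$-modules.*

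(b) *The pair $(L,\pm p)$, together with the parity when $p=0$, is a complete isomorphism invariant for the twists of* (III) *and* (IV).

*Proof.* (a) The ideal $\mathfrak m\mathbb C[l]$ is the ideal of the two points $\pm p$, which gives the first claim. The parity involution of $D/D\mathfrak m$ exchanges the two summands. So its fixed part $A/A\mathfrak m$ projects isomorphically onto each.

(b) By (a), these data determine the module. Conversely, $L$ is the set of linear elements whose square acts locally finitely. The pair $\pm p$ is given by the unique eigencharacter of $\mathbb C[l]^{\rm ev}$. In (IV), the common kernel of the $l_il_j$ has dimension $1$ in the even part and $2$ in the odd part. ∎

### Proof of the converse part of Theorem A

**Families (I) and (II).** In (I), $\tau^{\pm1}$ preserve $N$. In (II), $\tau$ and $\tau^{-1}t$ preserve $N$, so every $X_\gamma$ preserves $R\otimes N$. Thus both are free modules of rank two. They have $|I(M)|=0$ and $|I(M)|=1$ respectively.

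Statement 3 holds because $N$ is the fixed space of $\ker\ell$.

A $(\ker\ell)$-stable line in $K^2$ is defined over the fixed field $\mathbb C(t)$. So $M(\ell,B)$ fails to be simple exactly when $\mathbb C(t)^2$ has a $\tau$-stable line. Extending a primitive vector on that line to a basis, we see that this happens exactly when $B$ is similar to some $\begin{pmatrix}b_1&g\\0&b_2\end{pmatrix}$.

Conjugation by a unipotent upper triangular matrix changes $g$ by $b_1f(t-1)-b_2f(t)$, and the extension splits exactly when $g$ has this form. In (I) every polynomial has this form. In (II) the degrees of $b_1,b_2$ are $0$ and $1$, so the polynomials of this form are a complement to $\mathbb C$. This gives statement 4, once the list is known to be complete.

**Family (III).** Let $m$ be the generator of $H_b$, and put $m_i=x_im$ for $i=1,2$. Then $m=m_1+m_2$, and for $i\le2<j$,
$$\begin{gathered}
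b\,x_1x_2m=s_2m_1-s_1m_2,\qquad x_im_i=m_i-x_1x_2m,\qquad\partial_im_i=(s_i+1)m,\\
\partial_1m_2=s_2m-bm_2,\quad\partial_2m_1=s_1m+bm_1,\quad x_jm_i=m_i,\quad\partial_jm_i=(s_j+1)m_i.
\end{gathered}$$
So $H_b=Rm_1+Rm_2$, which is free by Lemma 2.1. Since $x_1,\partial_1\notin L$, their squares have no eigenvectors, so there is no submodule of rank one. Hence $H_b$ is simple of rank two.

**Family (IV).** On the associated graded ring $\mathbb C[x_1,x_2]$, the $s_i$ act as $x_1(x_1+bx_2)$ and $x_2(x_2+bx_1)$. For $b\ne\pm1$ these form a homogeneous system of parameters. So there is an $R$-basis in degrees $0,1,1,2$, and each parity part is free of rank two. Simplicity follows as in (III).

In both (III) and (IV) we have $I(M)=\{1,2\}$, and Lemma 3.3 separates the two families. This proves statement 1. ∎

## 4. Behaviour at infinity

Let $\widehat K$ be the completion of $K$ for the total degree. Its elements are series $\sum_{j\le j_0}f_j$ of homogeneous rational functions. Write $\bar f$ for the leading form of $f$. The shifts $\sigma_\gamma$ extend to $\widehat K$ and preserve leading forms.

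The degree of a vector or matrix is the maximum degree of its entries. A change of basis in $\widehat V=\widehat K\otimes V$ changes degrees by a bounded amount. The elements of $M$ of degree at most a given bound form a finite-dimensional space.

In this section $M$ has rank two, and $I=I(M)$. After Fourier twists, $k_i=1$ for $i\in I$ and $k_j=0$ otherwise. Put
$$w(\gamma)=\sum_{i\in I}\gamma_i=\deg\det C_\gamma.$$
Since $x_j^2$ is bijective for $j\notin I$, the operators
$$Y_\gamma=\Big(\prod_{i\in I,\ \gamma_i<0}(s_i+1)\cdots(s_i+|\gamma_i|)\Big)\,x^\gamma\qquad(\gamma\in Q)$$
preserve $M$.

**Lemma 4.1.** *There is a homomorphism $\varphi:Q\to\mathbb Z$ such that*
$$\deg C_\gamma\le\tfrac12\big(w(\gamma)+|\varphi(\gamma)|\big)+O(1)\qquad(\gamma\in Q).\tag{1}$$
*If $\varphi\ne0$, then $\widehat V$ has a basis $e_+,e_-$ with $x^\gamma e_\pm=c_\pm(\gamma)e_\pm$ and $\varphi=\deg c_+-\deg c_-$.*

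*Proof.* The group $Q$ acts on the tree of homothety classes of lattices in $\widehat V$. The ends of this tree are the lines of $\widehat V$ [S, II.1.1]. By elementary divisors, $x^\gamma$ moves the standard vertex a distance $2\deg C_\gamma-w(\gamma)$.

After barycentric subdivision, a finitely generated abelian group acting on a tree either fixes a vertex or acts by nontrivial translations on an invariant line [S, I.6.5]. In the first case (1) holds with $\varphi=0$.

In the second case the two ends of the line give $e_\pm$. Then $\deg c_++\deg c_-=w$ and $\deg C_\gamma\le\max\deg c_\pm(\gamma)+O(1)$, which gives (1). ∎

Suppose $\varphi\ne0$, and put $a_\pm(\gamma)=\overline{c_\pm(\gamma)}$. These are homomorphisms $Q\to K^*$, and Lemma 3.1 gives
$$a_+(\gamma)\,a_-(\gamma)\in\mathbb C^*\prod_{i\in I}s_i^{\gamma_i}.\tag{2}$$

**Lemma 4.2.** *Suppose $\varphi\ne0$ and $I\ne\varnothing$. There are integers $\kappa_i$, $i\in I$, with the following properties.*

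(a) *$\varphi$ is a nonzero multiple of $\gamma\mapsto\sum_{i\in I}(2\kappa_i-1)\gamma_i$.*

(b) *If $\varphi(\gamma)=0$, then $a_+(\gamma)\in\mathbb C^*\prod_{i\in I}s_i^{\kappa_i\gamma_i}$.*

(c) *If $|I|\ge2$, then $\kappa_i\in\{0,1\}$. After Fourier twists at indices in $I$, all $\kappa_i$ equal $1$.*

*Proof.* We first show that
$$\varphi(\gamma)>0\quad\Longrightarrow\quad q:=a_+(\gamma)\prod_{i\in I,\ \gamma_i<0}s_i^{|\gamma_i|}\ \in R.\tag{3}$$
Take $m=f_+e_++f_-e_-\in M$ with $f_+\ne0$. Let $g$ be a nonzero coordinate of $e_+$ in a basis of $M$. The corresponding coordinate of $Y_\gamma^jm$ is a polynomial. For large $j$ its leading form is $\bar f_+\bar g\,q^j$, because $\varphi(\gamma)>0$. Hence $q$ has no poles, proving (3).

Next, commutativity gives $\sigma_\gamma c_+(\delta)/c_+(\delta)=\sigma_\delta c_+(\gamma)/c_+(\gamma)$. Write $\nabla_\gamma$ for the derivative in the direction $\gamma$. Comparing terms of degree $-1$ gives
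$$\nabla_\gamma a_+(\delta)/a_+(\delta)=\nabla_\delta a_+(\gamma)/a_+(\gamma).$$
Taking residues along $s_i=0$, we get $\gamma_i\operatorname{ord}_{s_i}a_+(\delta)=\delta_i\operatorname{ord}_{s_i}a_+(\gamma)$. Choosing $\delta_i=1$ shows that $\operatorname{ord}_{s_i}a_+(\gamma)=\kappa_i\gamma_i$ for an integer $\kappa_i$.

Let $f$ be an irreducible polynomial not proportional to any $s_i$, $i\in I$. By (3), the homomorphism $\operatorname{ord}_fa_+$ is nonnegative wherever $\varphi>0$. It is therefore a multiple of $\varphi$. This proves (b).

Taking degrees and using (2), we get
$$\varphi(\gamma)=c\,\varphi(\gamma)+\sum_{i\in I}(2\kappa_i-1)\gamma_i$$
for some constant $c$. The coefficients $2\kappa_i-1$ are nonzero, so (a) follows.

If $|I|\ge2$, then by (a) each $\gamma_i$ takes both signs on $\{\varphi>0\}$. So (3) gives $0\le\kappa_i\le1$.

Twisting by $\Phi_i$ preserves the two lines $\widehat Ke_\pm$. The new $x^\gamma$ is the old $x^{\gamma-2\gamma_i\varepsilon_i}$ times a rational function of $s_i$ of degree $\gamma_i$. So $\kappa_i$ becomes $1-\kappa_i$, and the other $\kappa_j$ are unchanged. ∎

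## 5. Completeness of the list

Let $M$ be indecomposable of rank two, normalized as in Section 4. Permute the indices so that $I=\{1,\dots,|I|\}$.

We will use the $D$-module $\widetilde V=V\oplus x_1V$ induced from $V$, and its submodule
$$\widetilde M=DM=M+\sum_ix_iM+\sum_i\partial_iM.$$
Its even part is $M$. It is finitely generated over $R$, hence free of rank four by Lemma 2.1.

### 5.1. The case $|I|\le1$

If $I=\varnothing$, choose a surjection $\ell:Q\to\mathbb Z$ with $\varphi\in\mathbb Z\ell$. If $I=\{1\}$, take $\ell(\gamma)=\gamma_1$; then $\varphi\in\mathbb Z\ell$ by Lemma 4.2(a).

In both cases $w$ and $\varphi$ vanish on $\ker\ell$. By (1), $\ker\ell$ acts locally finitely on $M$. By Lemma 3.2, after a scaling $M=\ell^*N$.

If $\ell(\delta)=1$, then $x^\delta=Y_\delta$ preserves $M$, and hence $N$. By Lemma 3.1 its matrix $B(t)$ has determinant in $\mathbb C^*t^{|I|}$. This gives (I) and (II).

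### 5.2. If $|I|\ge2$, then $M$ is simple

Otherwise there is an exact sequence $0\to M'\to M\to M''\to0$ with $M'=\mathcal E(L',p')$ and $M''=\mathcal E(L,p)$ of rank one. Here $l_i,l_i'\in\{x_i,\partial_i\}$. By additivity of $k_i$, we have $l_i\ne l_i'$ for $i\in I$.

The ring $D$ is strongly $\mathbb Z/2$-graded, since $1=\partial_1x_1-x_1\partial_1$. So it is projective over $A$, and Lemma 3.3(a) gives
$$\operatorname{Ext}^1_A(M'',M')=\bigoplus_\pm\operatorname{Ext}_D^1(\mathcal E(L,\pm p),M').$$
Write $M'=\bigotimes_iM_i'$ as a product of modules in one variable. By the Koszul resolution, the groups on the right are computed by the tensor product of the two-term complexes $l_i\mp p(l_i):M'_i\to M'_i$.

For $i\in I$ this map is injective. By the Künneth formula the cohomology vanishes in degrees less than $|I|$. So $M$ splits, a contradiction.

### 5.3. The case $|I|\ge2$ and $\varphi=0$

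For $v\in V$ put
$$\omega(v)=\sup_{\gamma\in Q}\big(\deg(x^\gamma v)-\tfrac12w(\gamma)\big).$$
By (1), $\omega-\deg$ is bounded. Extend $\omega$ to $\widetilde V$ by $\omega(v+x_1v')=\max(\omega(v),\omega(v')+\frac12)$. Then $\omega$ takes values in $\frac12\mathbb Z$ on nonzero vectors, and for $f\in K$ and $\gamma\in\mathbb Z^n$,
$$\omega(v+v')\le\max(\omega(v),\omega(v')),\quad\omega(fv)=\deg f+\omega(v),\quad\omega(x^\gamma v)=\omega(v)+\tfrac12w(\gamma).$$

Put $k=|I|$ and $R_I=\mathbb C[s_1,\dots,s_k]$. We construct a module $N$ over the $k$-th Weyl algebra that is free of some rank $r'$ over $R_I$.

- If $k=n$, take $N=\widetilde M$. Then $r'=4$.
- If $k<n$, the projection $Q\to\mathbb Z^k$ is surjective, and its kernel acts locally finitely by (1). Take the module $N$ of Lemma 3.2, with Weyl generators $x_ix_n^{-1}$ and $\partial_ix_n$ for $i\le k$. Then $r'=2$.

In both cases the Weyl generators raise $\omega$ by $\frac12$. So the associated graded space $\operatorname{gr}N$ for $2\omega$ is a graded module over the standard graded ring $S=\mathbb C[x_1,\dots,x_k,\xi_1,\dots,\xi_k]$. Here $s_i$ acts as $x_i\xi_i$.

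The module $\operatorname{gr}N$ is torsion-free over $R_I$. Since $\omega$ differs boundedly from the degree in a basis of $N$, it is also finitely generated over $R_I$, and
$$\dim\{v\in N:2\omega(v)\le j\}\sim r'\,\frac{(j/2)^k}{k!}.$$
Thus $\operatorname{gr}N$ has dimension $k$ and multiplicity $r'/2^k$. Multiplicities are positive integers, and $k\ge2$. Therefore $r'=4$, $k=n=2$, and the multiplicity is $1$.

By torsion-freeness, every nonzero submodule of $\operatorname{gr}N$ has dimension $2$. Choose a graded submodule isomorphic to a shift of $S/\mathfrak p$, with $\mathfrak p$ prime. It has multiplicity $1$, so $\mathfrak p$ is generated by a two-dimensional space $L$ of linear forms.

The quotient of $\operatorname{gr}N$ by this submodule has dimension less than $2$. For $l\in L$, the submodule $l\cdot\operatorname{gr}N$ is an image of that quotient, hence is zero.

View $L$ inside $\operatorname{span}(x_i,\partial_i)$. We have shown that its elements do not raise $\omega$. They change parity, and $\omega$ is integral on even vectors and lies in $\frac12+\mathbb Z$ on odd vectors. So they strictly lower $\omega$. A nonzero even or odd vector $m\in\widetilde M$ with minimal $\omega$ is therefore killed by $L$. In particular $L$ is commutative.

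Since $S/\mathfrak p$ is finite over $R$, the plane $\{L=0\}$ meets $\{x_1\xi_1=x_2\xi_2=0\}$ only at the origin. Hence $L$ is spanned by the elements $\partial_i-\sum_jq_{ij}x_j$, where $q$ is symmetric and $q_{11}q_{22}\det q\neq0$. Scale so that $q_{11}=q_{22}=1$. Then
$$Dm\cong\mathbb C[x_1,x_2]\exp(\tfrac12x_1^2+bx_1x_2+\tfrac12x_2^2),\qquad b\ne\pm1.$$
One of its two parity parts is a nonzero submodule of $M$, so it equals $M$. This gives (IV).

### 5.4. The case $|I|\ge2$ and $\varphi\ne0$

Arrange that all $\kappa_i=1$. For distinct $i,j\in I$, Lemma 4.2 and (2) give
$$a_+(\varepsilon_i-\varepsilon_j)=\alpha_{ij}\,s_i/s_j,\qquad a_-(\varepsilon_i-\varepsilon_j)=\beta_{ij},\qquad\alpha_{ij},\beta_{ij}\in\mathbb C^*.$$
Write $\alpha=\alpha_{12}$ and $\beta=\beta_{12}$, and put
$$E=x_1\partial_2,\qquad u=x_1-\beta x_2,\qquad v=\partial_2-\alpha\partial_1,\qquad y=uv.$$

**Step 1: $y$ acts locally finitely on $M$.**

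On the lines $\widehat Ke_+$ and $\widehat Ke_-$, the operator $E$ multiplies leading forms by $\alpha s_1$ and $\beta s_2$ respectively. The operator $x_2\partial_1$ multiplies them by $s_2/\alpha$ and $s_1/\beta$. In
$$y=E-\alpha s_1-\beta s_2+\alpha\beta\,x_2\partial_1$$
these terms of degree one cancel on both lines. So $y$ does not raise the degree in the basis $e_\pm$, and the claim follows.

**Step 2: $V$ has no $E$-stable line, and $u,v$ are injective on $\widetilde V$.**

Since $M$ is simple, $V\cap\widehat Ke_\pm=0$. So a nonzero $m\in V$ has nonzero components on both lines. An equation $Em=gm$ with $g\in K$ would give $\alpha s_1=\bar g=\beta s_2$, which is absurd.

We have $\partial_2u=E-\beta(s_2+1)$ and $x_1v=E-\alpha s_1$. Hence $u$ and $v$ are injective on $V$. They are also injective on $x_1V$, because they commute with the invertible odd operators $x_1$ and $\partial_1$ respectively.

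**Step 3: $\alpha+\beta=0$.**

Suppose not. Then $[v,u]=-(\alpha+\beta)\ne0$. Choose bases $u_1,u_2$ of $\operatorname{span}(x_1,x_2)$ and $v_1,v_2$ of $\operatorname{span}(\partial_1,\partial_2)$ with $[v_i,u_j]=\delta_{ij}$, $u_1=u$ and $v_1\in\mathbb Cv$.

By Step 1, $u_1v_1$ has an eigenvector $m\in M$, with eigenvalue $c$, say. The operators $u_1$ and $v_1$ are injective and shift eigenvalues by $\pm1$, and $0$ is not an eigenvalue. So $c\notin\mathbb Z$. Since $\widetilde M=Dm$, it follows that $u_1$ is bijective on $\widetilde M$ and
$$\widetilde M=\bigoplus_{j\in\mathbb Z}u_1^jN,\qquad N=\ker(u_1v_1-c).$$
The space $N$ is stable under $u_2,v_2,s_3,\dots,s_n$.

Choose $k$ so that $\bigoplus_{|j|\le k}u_1^jN$ generates $\widetilde M$ over $R$. Consider the two subspaces
$$\bigoplus_{j\ge-k}u_1^jN\ \oplus\bigoplus_{j<-k}u_1^ju_2^{-k-j}N,\qquad\qquad\bigoplus_{j\le k}u_1^jN\ \oplus\bigoplus_{j>k}u_1^jv_2^{j-k}N.$$
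For $i\geq 1$ we have $v_2u_2^iN\subset u_2^{i-1}N$ and $u_2v_2^iN\subset v_2^{i-1}N$. So both subspaces are stable under the four products $u_iv_j$ and under $s_3,\dots,s_n$. They are therefore $R$-submodules, and both equal $\widetilde M$.

Hence $N=u_2N=v_2N$, and so $N=u_2v_2N$. On $N$ the operator $u_2v_2$ equals $s_1+s_2-c$. Thus
$$N\subset\bigcap_j(s_1+s_2-c)^j\widetilde M=0,$$
a contradiction.

The same argument gives $\alpha_{ij}/\beta_{ij}=-1$ for every pair of distinct indices in $I$. If $3\in I$, multiplicativity of $a_\pm$ would give $\alpha_{13}/\beta_{13}=(-1)^2$. Therefore $I=\{1,2\}$.

After scaling $x_2$, we have $u=x_1+x_2$ and $v=\partial_2-\partial_1$. Let $b$ be an eigenvalue of $y$ on $M$. By Step 2, $b\ne0$. Put
$$M'=\ker(y-b)\subset M,\quad z=s_1+s_2,\quad R'=\mathbb C[z,s_3,\dots,s_n],\quad K'=\operatorname{Frac}R'.$$
The ring $R'$ commutes with all $x_i\partial_j$, $i,j\le2$.

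**Step 4: $M'$ is free of rank one over $R'$.**

Put $\theta=x_2v$ and $y^-=x_2\partial_1$. The elements $y,y^-,\theta,z$ have the same span as the $x_i\partial_j$ with $i,j\le2$, and
$$y\theta=(\theta+1)y,\qquad y^-\theta=(\theta-1)y^-,\qquad y^-y=\theta(z-\theta+1).$$
So for $0\ne m\in M'$, the space $P_m=K'[\theta]m\subset V$ is stable under $s_1$ and $E$. By Step 2 it spans $V$ over $K$. Thus $P_m$ is a $K'[s_1]$-submodule of $V$ of full rank, and any two such submodules meet nontrivially.

We also have
$$(y-b)f(\theta)m=b\,\big(f(\theta+1)-f(\theta)\big)m.$$
So if $y-b$ is applied repeatedly to a nonzero element of $P_m$, the last nonzero result lies in $K'm$. Applying this to an element of $P_m\cap P_{m'}$ gives $K'm=K'm'$. Hence $M'$ has rank one.

The module $M$ is free over the factorial ring $R'$, and $M/M'$ is torsion-free because $y-b$ embeds it in $M$. So $M'=R'm$, where $m\in M'$ is a vector with coprime coordinates.

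**Step 5: $M$ is a twist of $H_b$.**

Let $(l_1,\dots,l_n)=(u,v,x_3,\dots,x_n)$. The products $l_il_j$ commute with $y$ and act $R'$-semilinearly on $M'$. They are bijective on $M'$, because $u^2v^2=b^2$ there and $x_j^2$ is bijective for $j\ge3$. So each of them multiplies $m$ by a nonzero constant.

The resulting character of $\mathbb C[l]^{\rm ev}$ is evaluation at a point $p\in(\mathbb C^*)^n$ with $p_1p_2=b$. Scale $x_1$ and $x_2$ by a common factor, and scale the other $x_j$, so that $p=(1,b,1,\dots,1)$.

By Lemma 3.3(a) there is a nonzero homomorphism $H_b\to M$. Both modules are simple, so $M\cong H_b$. This gives (III) and completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

After Fourier twists all $k_i=0$. Then $Q$ acts on $M$, and each $\det C_\gamma$ is constant.

We use the slope decomposition of difference modules over a complete discretely valued field [K, Ch. 14]. It states that a bijective $\sigma_\gamma$-semilinear operator $T$ on a finite-dimensional $\widehat K$-space splits it into $T$-stable subspaces $V_\mu$, $\mu\in\mathbb Q$, such that the matrix of $T^j$ on $V_\mu$ has degree $j\mu+O(1)$ for $j\in\mathbb Z$.

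The space $V_\mu$ consists of the vectors $v$ with $\deg T^jv\le j\mu+O(1)$ for all $j\in\mathbb Z$. So it is preserved by every $x^\delta$ that commutes with $T$.

Apply this successively to a basis of $Q$. We obtain $\widehat V=V_1\oplus\dots\oplus V_q$ with $q\le r$, and homomorphisms $\psi_i:Q\to\mathbb Q$, such that the matrix of $x^\gamma$ on $V_i$ has degree at most $\psi_i(\gamma)+O(1)$ for all $\gamma\in Q$.

The degree of the determinant of this matrix is additive in $\gamma$, so it equals $(\dim V_i)\psi_i(\gamma)$. Hence
$$\sum_i(\dim V_i)\,\psi_i=0.$$
Therefore $Q_0=\bigcap_i\ker\psi_i$ satisfies $Q/Q_0\cong\mathbb Z^k$ with $k\le r-1$. The group $Q_0$ acts by matrices of bounded degree, hence locally finitely on $M$. Lemma 3.2 gives the first assertion.

For sharpness, let $k=r-1\le n$ and $y_0=(y_1\cdots y_k)^{-1}$. Take the Kloosterman module
$$N=\mathbb C[y_1^{\pm1},\dots,y_k^{\pm1}],\qquad\tau^m=y^m,\qquad t_i=y_i\frac{\partial}{\partial y_i}+y_i-y_0.$$
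For each monomial $\mu$ and all $0\le i,j\le k$, we have $(y_i-y_j)\mu\in\mathbb C[t]\mu$. Put $\mu_j=y_1\cdots y_j$ for $0\le j\le k$. Then $y_{j+1}\mu_j=\mu_{j+1}$ for $j<k$, and $y_0\mu_k=\mu_0$. So $\sum_j\mathbb C[t]\mu_j$ is stable under $y_0,\dots,y_k$, and equals $N$.

For any surjection $\ell:Q\to\mathbb Z^k$, the inflation formula makes $M=R\otimes_{\mathbb C[t]}N$ an $A$-module of scalar type. By Lemma 2.1 it is free of rank at most $r$.

Write $M=\mathbb C[f]\otimes_{\mathbb C}N$ with $R=\mathbb C[f,t]$, and filter by degree in $f$. On the associated graded space $x^\gamma$ acts as $y^{\ell(\gamma)}$. So $x^\gamma$ has no eigenvector in $M$ unless $\ell(\gamma)=0$. Hence no nonzero submodule of $M$ is, after a scaling, inflated from fewer than $k$ variables.

A simple submodule has scalar type by Lemma 3.1. By the first assertion its rank is at least $k+1=r$. Thus $M$ is simple of rank $r$ and requires $r-1$ variables. ∎
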